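\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}

\title{A short proof that the quantum isometry group\\ of the Podle\'s spheres is $SO_\mu(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu\in(0,1)$ and $c\ge 0$. Bhowmick and Goswami proved that $SO_\mu(3)$ is the quantum group of orientation and volume preserving isometries of the D\c{a}browski--D'Andrea--Landi--Wagner spectral triple on the Podle\'s sphere $S^2_{\mu,c}$. We give a short proof of this theorem, in which no relation among the generators of the quantum isometry group is computed.
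\end{abstract}

\section{Introduction}

Quantum isometry groups were introduced by Goswami \cite{G}, following the work of Wang \cite{Wa} and others on quantum symmetries of finite structures. Bhowmick and Goswami \cite{BG1} then gave a definition in terms of the Dirac operator. It attaches a compact quantum group $QISO^+_R(D)$ to a spectral triple with a volume form $\tau_R$. In \cite{BG2} they showed that this quantum group is $SO_\mu(3)$ for the spectral triples of \cite{DDLW} on the Podle\'s spheres.

Their proof, which is also the one in \cite{Bh}, has two steps. The first shows that an isometric action is linear in the generators of the sphere. The second derives several dozen identities among the coefficients of the action, from which the defining relations of $SO_\mu(3)$ are recovered one at a time. So\l tan's description of $SO_\mu(3)$ as the quantum automorphism group of $M_2$ with a Powers state \cite{S} is also proved by verifying these relations. For the odd quantum spheres, Bhattacharjee and Goswami \cite{BhG} obtain the corresponding relations from an $R$-matrix.

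The aim of this article is to prove the theorem of \cite{BG2} without such a verification. Let $W_n$ be the spin $n$ subspace of the coordinate algebra of the sphere. We use two facts.
\begin{itemize}
\item The Dirac operator determines the spaces $W_0\oplus\dots\oplus W_n$ (Lemma \ref{degree}). Hence every isometric action preserves them.
\item Multiplication is injective on $W_1\ot W_n$ (Lemma \ref{product}). Hence the matrix coefficients of the universal action on the spaces $W_n$ already span an algebra.
\end{itemize}
The canonical map to $SO_\mu(3)$ sends these coefficients to the Peter--Weyl basis, so it is an isomorphism.

Two ideas are taken from \cite{BG2}. One is that an isometry cannot increase the distance by which an operator moves the eigenspaces of $|D|$. The other, used there in degree two, is that the subgroup $SO_\mu(3)$ determines invariant complements. The last step is a form of the familiar principle that an inclusion of compact quantum groups which preserves the fusion rules is an equality. This principle is much used by Banica, for instance to identify the quantum symmetry group of $M_2$ with its trace as $SO(3)$; see \cite{Ba1,Ba2}. Our contribution is to obtain the fusion rules directly from the multiplication of the sphere, together with a shorter proof of linearity. No result of \cite{BG2} or \cite{S} is used, and neither is Tannaka--Krein duality.

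\section{Notation and preliminaries}

\subsection{Compact quantum groups}

We refer to \cite{Wo,KS} for the general theory. A compact quantum group (CQG) $(\cS,\Delta)$ contains a dense Hopf $*$-algebra $\cS_0$, whose antipode we denote by $\kappa$. Finite dimensional $\cS_0$-comodules are completely reducible. The matrix coefficients of the irreducible ones, taken up to equivalence, form a basis of $\cS_0$.

A unitary representation on a Hilbert space $\cH$ is a unitary $U$ in the multiplier algebra of $K(\cH)\ot\cS$ such that $(\id\ot\Delta)U=U_{12}U_{13}$. Inequivalent irreducible subrepresentations of $U$ are orthogonal. For $X\in\cB(\cH)$ we put $\alpha_U(X)=U(X\ot1)U^*$.

\subsection{Orientation and volume preserving isometries}

Let $(\cA,\cH,D)$ be a spectral triple of compact type. The objects of the category $\mathbf Q'(D)$ of \cite{BG1} are the pairs $(\tQ,U)$, where $\tQ$ is a CQG and $U$ is a unitary representation of it on $\cH$ such that
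\begin{enumerate}
\item[(i)] $U$ commutes with $D\ot1$;
\item[(ii)] $(\id\ot\omega)\alpha_U(a)\in\cA''$ for all $a\in\cA$ and all states $\omega$ of $\tQ$.
\end{enumerate}
A morphism from $(\tQ,U)$ to $(\tQ',U')$ is a CQG homomorphism $\Pi:\tQ\to\tQ'$ with $(\id\ot\Pi)U=U'$. Given an object, we write $\cQ$ for the Woronowicz subalgebra of $\tQ$ generated by the elements
\begin{equation}\label{coeff}
\langle\xi\ot1,\ \alpha_U(a)(\eta\ot1)\rangle,\qquad a\in\cA,\quad \xi,\eta\in\cH.
\end{equation}

Let $R$ be a positive invertible operator, possibly unbounded, which commutes with $D$. Put $\tau_R(X)=\mathrm{Tr}(RX)$ for $X$ in the span of the operators $|\xi\rangle\langle\eta|$, with $\xi,\eta$ eigenvectors of $D$. The full subcategory $\mathbf Q'_R(D)$ consists of the objects for which $(\tau_R\ot\id)\alpha_U(X)=\tau_R(X)1$ for all such $X$. By \cite{BG1} it has a universal object, that is, one with a unique morphism to every object. By definition, $QISO^+_R(D)$ is the algebra $\cQ$ of this universal object.

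\subsection{$SU_\mu(2)$, $SO_\mu(3)$ and the Podle\'s spheres}

Fix $\mu\in(0,1)$. The facts in this subsection are standard; see \cite[Chapter 4]{KS} and \cite{P1,P2}.

The Hopf $*$-algebra $\cO(SU_\mu(2))$ has no zero divisors, and the Haar state $h$ is faithful on it. Its irreducible unitary representations are the matrices $u^l=(u^l_{km})$ of spin $l=0,\frac12,1,\dots$, indexed by the weights $k,m=-l,\dots,l$ in increasing order. With the usual generators $\alpha,\gamma$ we have
\begin{equation}\label{kappa}
u^{1/2}=\begin{pmatrix}\alpha&-\mu\gamma^*\\ \gamma&\alpha^*\end{pmatrix},\qquad
\kappa(u^l_{km})=(u^l_{mk})^*,\qquad
\kappa^2(u^l_{km})=\mu^{2(k-m)}u^l_{km}.
\end{equation}
Tensor products decompose by the classical Clebsch--Gordan rule.

The $u^n_{km}$ with $n$ an integer form a basis of a Hopf $*$-subalgebra $\cO(SO_\mu(3))$, whose closure is $SO_\mu(3)$. By \cite[Proposition 3.1]{P2}, this closure is the universal $C^*$-algebra for a list of polynomial relations among the generators $\alpha^2,\alpha\gamma,\alpha\gamma^*,\gamma^2,\gamma^*\gamma$. This presentation serves as the definition in \cite{BG2}. We need only the following consequence of it:
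\begin{equation}\label{univ}
\begin{array}{c}
\text{every unital $*$-homomorphism from $\cO(SO_\mu(3))$}\\
\text{to a $C^*$-algebra extends to $SO_\mu(3)$.}
\end{array}
\end{equation}

As in \cite{DDLW}, we replace the parameter $c\in[0,\infty)$ of the sphere by $t\in(0,1]$. The $*$-algebra $\cA=\cO(S^2_{\mu,c})$ has generators $x_{-1},x_0,x_1$, with $x_0^*=x_0$ and $x_1^*=-\mu x_{-1}$. Of its four defining relations we shall use only
\begin{equation}\label{rel}
(x_0-t)\,x_1=\mu^2\,x_1\,(x_0-t).
\end{equation}
It is a $*$-subalgebra of $\cO(SU_\mu(2))$ with $\Delta(\cA)\subseteq\cA\ot\cO(SU_\mu(2))$, and
\[
\cA=\bigoplus_{n=0}^\infty W_n,\qquad W_0=\mathbb C1,\qquad W_1=\mathrm{span}\{x_{-1},x_0,x_1\}.
\]
Here $W_n$ is irreducible of spin $n$, and $x_i$ has weight $i$.

Since each spin occurs once, a $\Delta$-invariant subspace of $\cA$ is the sum of the $W_n$ that it contains. For the same reason $W_n^*=W_n$, and the $W_n$ are orthogonal for the inner product $h(a^*b)$. The element $x_1^n$ is nonzero and is a product of highest weight vectors, so it is a highest weight vector of $W_n$. Together with the Clebsch--Gordan rule, this shows that
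\[
F_n:=W_0\oplus\dots\oplus W_n
\]
is the space of polynomials of degree at most $n$ in the $x_i$.

\section{The spectral triples and their quantum isometry groups}

\subsection{The spectral triples}

We recall the construction of \cite[Propositions 4.1 and 7.2]{DDLW}. The Hilbert space $\cH$ has an orthonormal basis $v^l_{m,N}$, where $l=\frac12,\frac32,\dots$, $m=-l,\dots,l$ and $N=\pm\frac12$. The Dirac operator and a unitary representation $U_0$ of $SU_\mu(2)$ are given by
\[
Dv^l_{m,N}=(c_1l+c_2)\,v^l_{m,-N},\qquad
U_0(v^l_{m,N}\ot1)=\sum_k v^l_{k,N}\ot u^l_{km},
\]
where $c_1,c_2$ are real and $c_1\neq0$.

The algebra $\cA$ is faithfully represented on $\cH$, and we regard it as a subalgebra of $\cB(\cH)$. The representation is equivariant, which means that $\alpha_{U_0}(a)=\Delta(a)$ for $a\in\cA$. The vector $x_iv^l_{m,N}$ is a linear combination of $v^{l-1}_{m+i,N}$, $v^l_{m+i,N}$ and $v^{l+1}_{m+i,N}$, and $x_1v^l_{l,N}$ is a nonzero multiple of $v^{l+1}_{l+1,N}$. Let $\cK_l$ be the span of the $v^j_{m,N}$ with $j\le l$, and let $P_l$ be the projection onto it. Then
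\begin{equation}\label{shift}
F_n\cK_l\subseteq\cK_{l+n},\qquad\quad
x_1^k\,v^l_{l,N}\ \text{ is a nonzero multiple of }\ v^{l+k}_{l+k,N}.
\end{equation}
The volume form $\tau_R$ is defined by $Rv^l_{m,N}=\mu^{2m}v^l_{m,N}$.

\begin{prop}\label{object}
The pair $(SU_\mu(2),U_0)$ belongs to $\mathbf Q'_R(D)$.
\end{prop}

\begin{proof}
Condition (i) is clear from the formulas, and (ii) follows from equivariance. Let $X=|v^l_{i,N}\rangle\langle v^{l'}_{j,N'}|$. If $(l,N)\neq(l',N')$, then $\tau_R(X)$ and $(\tau_R\ot\id)\alpha_{U_0}(X)$ both vanish. Otherwise (\ref{kappa}) gives
\[
(\tau_R\ot\id)\alpha_{U_0}(X)=\sum_k\mu^{2k}u^l_{ki}(u^l_{kj})^*
=\mu^{2i}\,\kappa\Big(\sum_k u^l_{jk}\,\kappa(u^l_{ki})\Big)
=\mu^{2i}\delta_{ij}1=\tau_R(X)1.\qedhere
\]
\end{proof}

\begin{remark}
The exponent in $R$ is printed as $-2m$ in \cite{BG2}. There, as here, $R$ is meant to be the operator whose volume is preserved by $U_0$, and the sign depends on how the weights are labelled. With the labelling (\ref{kappa}), the relation $\alpha\alpha^*+\mu^2\gamma\gamma^*=1$ forces $+2m$. The proof of Theorem \ref{main} applies to any $R$ for which Proposition \ref{object} holds.
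\end{remark}

\subsection{Linearity of isometric actions}

We first prove a converse of the inclusion in (\ref{shift}).

\begin{lemma}\label{degree}
If $T\in\cA''$ and $T\cK_l\subseteq\cK_{l+n}$ for all large $l$, then $T\in F_n$.
\end{lemma}

\begin{proof}
Fix a large $l$. Since $P_l$ has finite rank, $\cL=\cB(\cH)P_l$ is a Hilbert space for the inner product $\tau_R(X^*Y)$. By Proposition \ref{object}, $\alpha_{U_0}$ defines a unitary representation of $SU_\mu(2)$ on $\cL$. The maps
\[
a\mapsto aP_l\qquad\text{and}\qquad a\mapsto(1-P_{l+n})\,aP_l
\]
from $\cA$ to $\cL$ are intertwiners. So each of them sends the spaces $W_k$ to mutually orthogonal subspaces, and is either zero or injective on each $W_k$. Evaluate them at $a=x_1^k$ and use (\ref{shift}). We find that the first is injective on $\cA$, and that the second is injective on $W_k$ for $k>n$.

By the bicommutant theorem $T$ is a strong limit of elements of $\cA$, so $TP_l$ lies in the closure of $\cA P_l$ in $\cL$. Thus $TP_l=\sum_k a_kP_l$ with $a_k\in W_k$, and
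\[
0=(1-P_{l+n})\,TP_l=\sum_k(1-P_{l+n})\,a_kP_l .
\]
The terms are orthogonal, so they all vanish. Hence $a_k=0$ for $k>n$, and $TP_l=aP_l$ for a unique $a\in F_n$. By uniqueness, $a$ does not change when $l$ increases. Therefore $T=a$.
\end{proof}

\begin{prop}\label{linear}
Let $(\tQ,U)$ be an object of $\mathbf Q'(D)$, and put $\phi=\alpha_U$. Then $\phi$ makes each $F_n$ a comodule over the Hopf $*$-algebra $\tQ_0$.
\end{prop}

\begin{proof}
Since $c_1\ne0$, for large $l$ the inequality $|c_1j+c_2|\le|c_1l+c_2|$ holds exactly when $j\le l$. For such $l$ the operator $P_l$ is a spectral projection of $|D|$, so it commutes with $U$.

Let $a\in F_n$, let $\omega$ be a state of $\tQ$, and put $T=(\id\ot\omega)\phi(a)$. Then $T\in\cA''$ by (ii), and for large $l$ we have
\[
(1-P_{l+n})\,TP_l=(\id\ot\omega)\,\phi\big((1-P_{l+n})\,aP_l\big)=0
\]
by (\ref{shift}). So $T\in F_n$ by Lemma \ref{degree}. As $F_n$ is finite dimensional and the maps $\id\ot\omega$ separate points, it follows that $\phi(a)\in F_n\ot\tQ$.

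Finally, for large $l$ the map $a\mapsto P_laP_l$ is injective on $F_n$. It carries $\phi$ to conjugation by the finite dimensional unitary representation $U|_{\cK_l}$. Thus it identifies $F_n$ with a subcomodule of the $\tQ_0$-comodule $\cB(\cK_l)$.
\end{proof}

\subsection{Identification of the quantum isometry group}

For subspaces $V,W$ of $\cA$, we write $VW$ for the span of the products $vw$ with $v\in V$ and $w\in W$. The next lemma can also be read off from the explicit formulas of \cite{SW}, which are reproduced in \cite[Proposition 4.1]{DDLW}.

\begin{lemma}\label{product}
For every $n\ge0$, the multiplication map $W_1\ot W_n\to\cA$ is injective.
\end{lemma}

\begin{proof}
We may assume that $n\ge1$. The image $W_1W_n$ is $\Delta$-invariant, so it is a sum of spaces $W_k$. We show that it contains $W_{n+1}$, $W_{n-1}$ and $W_n$. Their dimensions add up to $3(2n+1)=\dim(W_1\ot W_n)$, so this proves the lemma.

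First, $W_1W_n$ contains $x_1^{n+1}$, and hence $W_{n+1}$.

Second, $x_1^*x_1^n\in W_1W_n$ has inner product $h\big((x_1^n)^*x_1^n\big)>0$ with $x_1^{n-1}$. So $W_1W_n$ is not orthogonal to $W_{n-1}$, and therefore contains it.

Third, every $W_k$ is self-adjoint, so $W_1W_n=(W_1W_n)^*=W_nW_1$. Iterating (\ref{rel}) gives $(x_0-t)x_1^n=\mu^{2n}x_1^n(x_0-t)$, that is,
\begin{equation}\label{key}
t\,(1-\mu^{2n})\,x_1^n=x_0x_1^n-\mu^{2n}x_1^nx_0\ \in\ W_1W_n .
\end{equation}
Since $t(1-\mu^{2n})\neq0$, the space $W_1W_n$ contains $x_1^n$, and hence $W_n$.
\end{proof}

\begin{prop}\label{maximal}
Let $(\tQ,U)$ be an object of $\mathbf Q'(D)$ which has a morphism $\Pi$ to $(SU_\mu(2),U_0)$. Then $\Pi$ restricts to an isomorphism of $\cQ$ onto $SO_\mu(3)$.
\end{prop}

\begin{proof}
Put $\phi=\alpha_U$. We have $(\id\ot\Pi)\phi=\Delta$ on $\cA$, so every $\phi$-invariant subspace of $\cA$ is $\Delta$-invariant. By Proposition \ref{linear} and complete reducibility, $F_{n-1}$ has a $\phi$-invariant complement in $F_n$. Its only $\Delta$-invariant complement is $W_n$, so $W_n$ is $\phi$-invariant. In a basis $(w^n_m)$ of $W_n$ in which $\Delta$ has matrix $u^n$, we can therefore write
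\[
\phi(w^n_m)=\sum_k w^n_k\ot z^n_{km},\qquad \Pi(z^n_{km})=u^n_{km}.
\]
Let $\cC$ be the linear span of all the $z^n_{km}$. Since the $u^n_{km}$ form a basis of $\cO(SO_\mu(3))$, the map $\Pi:\cC\to\cO(SO_\mu(3))$ is a linear bijection.

Now $\cC$ is the smallest subspace of $\tQ$ with $\phi(\cA)\subseteq\cA\ot\cC$. In particular it is self-adjoint and contains $1$. We claim that it is an algebra. The element
\[
\phi(w^1_jw^n_m)=\sum_{i,k}w^1_iw^n_k\ot z^1_{ij}z^n_{km}
\]
lies in $\cA\ot\cC$, and the products $w^1_iw^n_k$ are linearly independent by Lemma \ref{product}. Hence $z^1_{ij}z^n_{km}\in\cC$. So $\cC$ contains the unital algebra generated by the $z^1_{ij}$. It is also contained in that algebra, because $W_1$ generates $\cA$. This proves the claim.

Thus $\Pi:\cC\to\cO(SO_\mu(3))$ is a $*$-isomorphism. The elements (\ref{coeff}) span $\cC$, and the coproduct of $\tQ$ maps $\cC$ into $\cC\ot\cC$, so $\cQ$ is the closure of $\cC$. By (\ref{univ}), the inverse of $\Pi|_\cC$ extends to a $*$-homomorphism $SO_\mu(3)\to\cQ$. By density, this extension is the inverse of the CQG homomorphism $\Pi|_\cQ$.
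\end{proof}

\begin{thm}[Bhowmick--Goswami]\label{main}
For all $\mu\in(0,1)$ and $c\ge0$, and all real $c_1,c_2$ with $c_1\neq0$,
\[
QISO^+_R\big(\cO(S^2_{\mu,c}),\cH,D\big)\cong SO_\mu(3).
\]
The isomorphism carries the universal action on the sphere to the canonical action of $SO_\mu(3)$.
\end{thm}

\begin{proof}
By Proposition \ref{object}, the universal object of $\mathbf Q'_R(D)$ has a morphism to $(SU_\mu(2),U_0)$. Apply Proposition \ref{maximal} to it.
\end{proof}

\begin{remark}
The condition $c<\infty$, that is $t\ne0$, is used only in (\ref{key}). On the equatorial sphere $t=0$, the map $x_i\mapsto-x_i$ is an automorphism which acts on $W_n$ by $(-1)^n$. In that case $W_1W_n$ cannot contain $W_n$, and Lemma \ref{product} fails for $n\ge1$.
\end{remark}

\subsection{Isometries without a prescribed volume}

Propositions \ref{linear} and \ref{maximal} do not assume that $U$ preserves $\tau_R$. They therefore also give the last theorem of \cite{BG2}: if $\mathbf Q'(D)$ has a universal object, then its algebra $\cQ$, denoted there by $QISO^+(D)$, is $SO_\mu(3)$. We do not address whether such an object exists.

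\end{document}
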